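\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathscr A}
\newcommand{\sS}{\mathscr S}
\newcommand{\bc}{\mathbf c_2}
\newcommand{\be}{\mathbf e_1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
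\newcommand{\bY}{\mathbf Y}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cp}{\operatorname{Cap}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Limit Laws for First Passage Times of $d$-Dimensional Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the first passage time of a supercritical branching random walk in $\R^d$ to a bounded set at distance $x$ from the origin. As $x\to\infty$, this time is close in total variation to a discretized, reflected Gumbel variable, shifted by the logarithm of the limit of the derivative martingale. This answers a question of Blanchet and Zhang, who proved tightness. We assume only finite variance under the critical tilt and an $L\log^2L$ condition, and we show that the latter is necessary. The result comes from a Poisson cluster approximation of the front in space and time, which holds for general targets and for lattice as well as non-lattice walks. We also settle the three conjectures of Blanchet and Zhang on targets of varying shape. The one on multiple targets is true. Those on expanding and shrinking balls are false, and we prove the correct limit laws.
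\end{abstract}

\tableofcontents

\section{Introduction and main contribution}

This paper concerns the time at which a \emph{branching random walk} (BRW) in $\R^d$ first visits a distant set. The process starts from one particle at the origin. In each generation, every particle is replaced by finitely many children, possibly none, whose displacements form an independent copy of a fixed point process. The mean number of children is assumed to lie in $(1,\infty]$. Let $V_n$ be the set of particles in generation $n$, let $\bet_u$ be the location of a particle $u$, and let $\sS$ be the survival event. The \emph{first passage time} (FPT) to $A\subseteq\R^d$ is
$$\tau(A):=\inf\{n\geq0:\ \bet_u\in A\text{ for some }u\in V_n\}.$$

The front is well understood in dimension one. The logarithmic correction to the maximum was found in \cite{AR,HS}. A\"id\'ekon \cite{A} proved convergence in law to a randomly shifted Gumbel distribution; see \cite{BDZ} for another proof and \cite{CL} for the lattice case. Madaule \cite{M} obtained the limit of the extremal process, after the corresponding results \cite{ABBS,ABK} for branching Brownian motion (BBM).

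In higher dimensions, most sharp results concern BBM or the Fisher--KPP equation. The front of that equation was located by G\"artner \cite{Ga}, and convergence to a travelling wave was proved in \cite{RRR}. The recent preprint \cite{Hu} treats these questions for Fisher--KPP equations on $\Z^d$. The particles of BBM farthest from the origin are described in \cite{KLZ,BKLMZ}, and tightness of the maximal distance for radially symmetric BRW is proved in \cite{BG}.

The work closest to ours is that of Blanchet and Zhang \cite{BZ}. Improving on \cite{BCMZ}, they proved that the FPT of a non-lattice BRW to a unit ball at distance $x$ is tight around an explicit function of $x$. They asked whether the remainder converges in law and what the limit is, and they made three conjectures on targets that vary with $x$. We answer the question and decide the conjectures. Our proofs do not use the results of \cite{BZ}.

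\subsection{Statement of the main results}

Write $\be:=(1,0,\dots,0)$ and $\bx:=x\be$. We use the following assumptions.
\begin{itemize}
\item[(B1)] There are $c_1>0$ and $\bc\in\R^d$ with $\gamma:=c_1\be\cdot\bc>0$ such that
$\nu:=\E\sum_{u\in V_1}e^{\bc\cdot\bet_u-\gamma}\delta_{\bet_u}$
is a probability measure with mean $c_1\be$.
\item[(B2)] The covariance matrix $\Sigma$ of $\nu$ is finite and invertible.
\item[(B3)] $\E[X(\log_+X)^2]<\infty$, where $X:=\sum_{u\in V_1}e^{\bc\cdot\bet_u-\gamma}$.
\end{itemize}
Let $\phi$ be the centered Gaussian density with covariance $\Sigma$, and put
$$\sigma^2:=\bc^{\top}\Sigma\bc,\qquad \alpha:=\frac{d+2}2,\qquad t_x:=\frac x{c_1}+\frac\alpha\gamma\log x.$$
Let $G$ be the closed subgroup of $\R^d$ generated by the differences of points of $\operatorname{supp}\nu$. The non-lattice case is $G=\R^d$.

The \emph{height} of a space-time point $p=(m,\bz)$ is $H(p):=\gamma m-\bc\cdot\bz$. For $u\in V_m$, we set $p_u:=(m,\bet_u)$ and $H_u:=H(p_u)$. The \emph{derivative martingale} $Z_k:=\sum_{u\in V_k}H_ue^{-H_u}$ converges almost surely to a limit $Z\geq0$. Under (B3), $Z>0$ almost surely on $\sS$ (see Section \ref{sec:known}).

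We say that a family of random times $\tau$, indexed by $x$, \emph{obeys the limit law with centering $t=t(x)$ and constant $C$} if
\begin{equation}\label{eq:law}
\lim_{x\to\infty}\ \sup_{n\in\Z}\Big|\p(\tau>n\mid\sS)-\E\big[\exp\big(-CZe^{\gamma(n-t)}\big)\,\big|\,\sS\big]\Big|=0.
\end{equation}

\begin{theorem}\label{thm:main}
Assume (B1) and (B2). Suppose that either $G=\R^d$ and $A$ is a bounded Borel set with nonempty interior and Lebesgue-null boundary, or $\operatorname{supp}\nu\subseteq G=\Z^d$, $A\subseteq\Z^d$ is finite and nonempty, and $x$ is an integer. Let $\tau_x:=\tau(\bx+A)$.
\begin{itemize}
\item[(i)] If (B3) holds, then $\tau_x$ obeys the limit law with centering $t_x$ and a constant $C_A\in(0,\infty)$, given in \eqref{eq:CA}.
\item[(ii)] If (B3) fails, then $\tau_x-t_x\to+\infty$ in probability.
\end{itemize}
\end{theorem}

Let $\mathcal E$ be an independent standard exponential variable and $Y:=\gamma^{-1}\log(\mathcal E/(C_AZ))$. Part (i) says that, given $\sS$, the total variation distance between $\tau_x$ and $\lceil t_x+Y\rceil$ tends to zero. In particular, if $t_x\to\vartheta$ modulo $1$, then $\tau_x-t_x$ converges in law to $\lceil\vartheta+Y\rceil-\vartheta$. Distinct values of $\vartheta$ modulo $1$ give mutually singular limits. So the remainder in \cite{BZ} does not converge in law, and these are all its limit points.

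\begin{remark}\label{rem:iid}
In the \emph{i.i.d.\ model} of \cite{BZ}, a particle has $\mathsf N$ children, which make independent jumps distributed as $\bxi$. It is assumed there that $\E[\mathsf N^2]<\infty$, that $\bxi$ is centered and non-lattice, and that $\Lambda(\boldsymbol\lambda):=\log\E[e^{\boldsymbol\lambda\cdot\bxi}]$ is finite near a point $\bc$ with $\nabla\Lambda(\bc)=c_1\be$ and $c_1\be\cdot\bc-\Lambda(\bc)=\log\E[\mathsf N]$. This gives (B1), (B2) and $G=\R^d$. Jensen's inequality for the convex function $y\log^2(e+y)$, applied in both directions given $\mathsf N$, shows that (B3) is then equivalent to $\E[\mathsf N(\log_+\mathsf N)^2]<\infty$. Thus Theorem \ref{thm:main} contains the two main theorems of \cite{BZ} and identifies the exact moment condition on $\mathsf N$ under which they hold.
\end{remark}

We deduce Theorem \ref{thm:main}(i) from a result on general targets. Fix $\bz_0\in\operatorname{supp}\nu$. All the points $p_u$ lie in the group
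$$\G:=\{(m,\bz):\ m\in\Z,\ \bz\in m\bz_0+G\}\subseteq\R^{d+1}.$$
Let $\mu$ be its Haar measure, normalized so that each time slice has asymptotic density one with respect to Lebesgue measure on $\R^d$. Let $B(p,r)$ be the open Euclidean ball in $\G$; it lies in a single time slice if $r\leq1$. For $T\subseteq\G$ and $f:\G\to\R$, define
$$T^{+r}:=\bigcup_{p\in T}B(p,r),\qquad \|T\|_n:=n^{-\alpha}\int_{T^{+1}}e^{H}\dd\mu,\qquad \osc_\delta f(p):=\sup_{p'\in B(p,\delta)}|f(p')-f(p)|.$$
A sequence of Borel functions $f_n:\G\to[0,1]$, with $T_n:=\{f_n>0\}$, is \emph{admissible} if
\begin{itemize}
\item[(T1)] $\sup_n\|T_n\|_n<\infty$;
\item[(T2)] $\lim_{\delta\downarrow0}\limsup_nn^{-\alpha}\int e^H\osc_\delta f_n\dd\mu=0$;
\item[(T3)] $m=n+o(n)$ uniformly over the points $(m,\bz)\in T_n$ of height at least $-\log n$.
\end{itemize}
We identify a set with its indicator.

In Section \ref{sec:cluster} we construct a finite measure $\D$ on point configurations $\cD$ in $\G$ that contain the origin and lie in $\{H\geq0\}$. It describes a cluster of particles seen from its lowest point. For a configuration $D$, let $\Phi_f(D):=1-\prod_{p\in D}(1-f(p))$. Define
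\begin{gather*}
\pi_n(m,\bz):=n^{-\alpha}e^{H(m,\bz)}\,\phi\Big(\frac{\bz-mc_1\be}{\sqrt n}\Big)\one_{\{|m-n|\leq n/2\}},\\
\cC_n(f):=\int\pi_n(p)\,\D[\Phi_f(p+\cD)]\,\mu(\mathrm dp),\qquad \Cp(f):=\int e^{H(p)}\,\D[\Phi_f(p+\cD)]\,\mu(\mathrm dp).
\end{gather*}

\begin{theorem}\label{thm:general}
Assume (B1)--(B3). For every admissible sequence $(f_n)$ and every event $E$ of the BRW,
\begin{equation}\label{eq:general}
\E\Big[\one_E\prod_u(1-f_n(p_u))\Big]-\E\big[\one_E\,e^{-Z\,\cC_n(f_n)}\big]\to0,
\end{equation}
where the product is over the particles of all generations. Moreover, there are $c,C\in(0,\infty)$ such that
\begin{equation}\label{eq:capbounds}
c\int f\pi_n\dd\mu\leq\cC_n(f)\leq C\,\|\{f>0\}\|_n
\end{equation}
for all $n$ and all Borel $f:\G\to[0,1]$.
\end{theorem}

The constant of Theorem \ref{thm:main} is
\begin{equation}\label{eq:CA}
C_A=c_1^\alpha\,\phi(\mathbf 0)\Cp(\Z_{\leq0}\times A).
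\end{equation}
Theorem \ref{thm:general} also describes the front as a point process. Part (ii) below upgrades the corollary of \cite{BZ} on the maximum near the first axis from tightness to convergence.

\begin{corollary}\label{cor}
Assume (B1)--(B3).
\begin{itemize}
\item[(i)] Let $q_n=(n,\bz_n)\in\G$ be such that $H(q_n)-\alpha\log n$ is bounded and $\pi_n(q_n)\to\theta$. Then $\sum_u\delta_{p_u-q_n}$ converges in law, in the vague topology, to $\sum_i\sum_{p\in\cD_i}\delta_{p_i+p}$. Here, given $Z$, the pairs $(p_i,\cD_i)$ form a Poisson process of intensity $\theta Z\,(e^H\mu)\otimes\D$.
\item[(ii)] Let $G=\R^d$, and let $\widetilde M_n$ be the largest first coordinate among the particles of $V_n$ within distance one of the first axis ($-\infty$ if there are none). There is $C\in(0,\infty)$ such that for all $y\in\R$,
$$\p\Big(\widetilde M_n\leq c_1n-\frac{d+2}{2\,\be\cdot\bc}\log n+y\Big)\to\E\big[\exp\big(-CZe^{-(\be\cdot\bc)y}\big)\big].$$
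\end{itemize}
\end{corollary}

Our last result concerns the three conjectures of \cite[Section 5.3]{BZ}.

\begin{theorem}\label{thm:shapes}
Assume (B1)--(B3).
\begin{itemize}
\item[(i)] \emph{Multiple targets.} Let $G=\R^d$ and fix $L>0$. Let $A_x$ be a nonempty union of disjoint unit balls whose centers $\bz_i$ lie within distance $L\sqrt x$ of $\bx$. Given $\sS$,
$$\tau(A_x)=\frac1\gamma\Big(\alpha\log x-\log\sum_ie^{-\bc\cdot\bz_i}\Big)+O_\p(1).$$
\item[(ii)] \emph{Expanding balls.} Consider the i.i.d.\ model with $d\geq2$, spherically symmetric jumps, and $\Lambda$ finite near $\bc$. If $R=R(x)\to\infty$ and $x-R\to\infty$, then the FPT to the ball with center $\bx$ and radius $R$ obeys the limit law with centering
$$t^{\mathrm E}:=\frac{x-R}{c_1}+\frac3{2\gamma}\log(x-R)+\frac{d-1}{2\gamma}\log\frac xR$$
and a constant $C_{\mathrm E}\in(0,\infty)$ that does not depend on $R(\cdot)$.
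\item[(iii)] \emph{Shrinking balls.} Suppose that $\nu$ has a bounded density and that siblings almost surely have distinct locations. If $r=r(x)\to0$ and $\log(1/r)=o(\sqrt x)$, then the FPT to the ball with center $\bx$ and radius $r$ obeys the limit law with centering and constant
$$t^{\mathrm S}:=t_x+\frac d\gamma\log\frac1r-\frac1\gamma\log\log\frac1r,\qquad C_{\mathrm S}:=\frac{2d\,\mathsf v_d\,c_1^\alpha\,\phi(\mathbf 0)}{\sigma^2(1-e^{-\gamma})},$$
where $\mathsf v_d$ is the volume of the unit ball.
\end{itemize}
\end{theorem}

In the symmetric case, $\bc$ is parallel to $\be$. For $c(x)$ balls centered on the hyperplane $\{z_1=x\}$, part (i) then gives $t_x-\gamma^{-1}\log c(x)+O_\p(1)$. This is Conjecture 1 of \cite{BZ}, with no growth condition on $c(x)$. Conjecture 2 predicts the centering $(x-R)/c_1+\alpha\gamma^{-1}\log x$ in part (ii), which exceeds $t^{\mathrm E}$ by at least $\frac{d-1}{2\gamma}\log R\to\infty$. Conjecture 3 predicts $t^{\mathrm S}$ without its last term. Both are therefore false throughout the ranges above.

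The iterated logarithm in (iii) has known relatives for one-dimensional BBM: the linear prefactor in the size of extreme level sets \cite{CHL}, and the Bramson shift for small initial data \cite{MRR}. We do not treat smaller radii than those in (iii), and all our results are for a fixed direction of travel.

\subsection{Outline of the proof}

\textbf{Setup and main intuition.} Under the tilt $\nu$, the heights along a line of descent form a centered random walk. Consider the particles in a unit ball at time $n$ and height $b$ whose ancestors stay above height $-a$ at first, and above their final height later on. Each constraint costs a factor $n^{-1/2}$, and landing in the ball costs $n^{-d/2}$. The expected number of such particles is therefore of order $(1+a)e^bn^{-\alpha}$. This explains the centering $t_x$ and the weight $\|\cdot\|_n$.

\textbf{Paths that dip below the target.} The second constraint needs justification. We cut a path at its lowest point after time $n/4$, as A\"id\'ekon \cite{A} does in dimension one. The new feature is that this point may be far from the target in space. If it is close, we count the possible lowest points, and these are few because they are low. If it is far, we count whole paths, and these are few because the last stretch is unusually long. This dichotomy (Lemma \ref{lem:depth}) takes the place of the multi-scale analysis in \cite{BZ}.

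\textbf{Counting clusters by their lowest points.} We group particles by their ancestor at time $n/2$, and represent each group by its lowest particle over all later times. This choice does not depend on the target, which is why one measure $\D$ serves for all targets. A first moment computation then gives the hitting probability from a high starting point.

Several ideas here are borrowed. The weighting of minimizers and the control of the side branches under (B3) follow \cite{A}; see also \cite{Shi}. Clusters were described by a backward spine in \cite{ABBS}, and the BRW was studied from its all-time minimum in \cite{M2}. The term ``clan'' is from \cite{BKLMZ}. The final passage to the derivative martingale is the argument of Lalley and Sellke \cite{LS}.

\textbf{Notation.} We write $a\ll b$ if $a\leq Cb$ with $C$ depending only on the BRW and on any parameters shown as subscripts, and $a\asymp b$ if $a\ll b\ll a$. The generation of $u$ is $|u|$, and its ancestor in generation $k$ is $u_k$. A particle is a descendant of itself. Configurations are counted with multiplicity. Times such as $n/2$ are rounded down, and $n$ is always large. The $\sigma$-field of the first $k$ generations is $\cF_k$. Assumptions (B1) and (B2) are always in force.

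\textbf{Outline of the paper.} Section \ref{sec:prelim} collects the tools. Section \ref{sec:LB} bounds hitting probabilities from above and proves Theorem \ref{thm:main}(ii). Section \ref{sec:limit} proves Theorems \ref{thm:general} and \ref{thm:main}(i) and Corollary \ref{cor}. Section \ref{sec:shapes} proves Theorem \ref{thm:shapes}. Appendix \ref{app} contains the proof of a conditional local CLT.

\section{Preliminary results}\label{sec:prelim}

\subsection{The spinal decomposition}

A \emph{block} is a copy of the BRW under the measure $X\cdot\p$, in which a child $u$ of the root is selected with probability $e^{-H_u}/X$ and the strict descendants of $u$ are deleted. The other children of the root, together with their descendants, are the \emph{side branches}. Given the first generation, they are independent ordinary BRWs.

Chain $m$ independent blocks by rooting each at the selected child of the previous one. The roots and the last selected child form the \emph{spine} $v_0,\dots,v_m$. Attach an independent ordinary BRW at $v_m$, and call the resulting law $\q$. Put $\bp_k:=p_{v_k}$, $S_k:=H(\bp_k)$ and $\underline S_k:=\min_{j\leq k}S_j$. The many-to-one formula \cite{Ly,Shi} states that for $F\geq0$,
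\begin{equation}\label{eq:m21}
\E\sum_{u\in V_m}F(\text{BRW},u)=\q\big[e^{S_m}F(\text{BRW},v_m)\big].
\end{equation}
The spatial steps of the spine are i.i.d.\ with law $\nu$. Hence $(S_k)$ is a centered random walk with variance $\sigma^2$.

We also read the spine backwards. Let $\check\bp_k:=\bp_{m-k}-\bp_m$ and $\check S_k:=H(\check\bp_k)$. Let $\cD_k$ be the configuration of all descendants of $v_{m-k}$, translated by $-\bp_m$. The laws of $(\check\bp_k,\cD_k)_{k\leq m}$ are consistent in $m$, so we may regard these objects as defined for all $k\geq0$. A check always indicates that a quantity is defined from the reversed spine.

Let $\widetilde X:=\sum_{u\in V_1}(H_u)_+e^{-H_u}$. For a block with selected child $u$, set
$$\Delta:=|H_u|+\log(1+X+\widetilde X).$$
We write $\Delta_k$ and $\check\Delta_k$ for its values on the $k$-th block from the start and from the end.

\begin{lemma}\label{lem:Delta}
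If (B3) holds, then $\q[\Delta^2]<\infty$ and $\E[\widetilde X\log_+\widetilde X]<\infty$.
\end{lemma}
\begin{proof}
By considering $\widetilde X\leq X^2$ and $\widetilde X>X^2$ separately, we get
$X\log^2(1+X+\widetilde X)\ll1+X(\log_+X)^2+\widetilde X$.
Since $\E[\widetilde X]=\q[(S_1)_+]<\infty$ and $\q[S_1^2]<\infty$, the first claim follows. For the second, $\E[\widetilde X\log_+\widetilde X]=\q[(S_1)_+\log_+\widetilde X]\leq\q[\Delta^2]$.
\end{proof}

\subsection{Known results in dimension one}\label{sec:known}

The heights $(H_u)$ form a one-dimensional BRW in the boundary case. The martingale $\sum_{u\in V_k}e^{-H_u}$ tends to zero \cite{Ly}. Together with Doob's inequality, this gives
\begin{equation}\label{eq:min}
\min_{u\in V_k}H_u\to\infty\quad\text{a.s.},\qquad \p(\exists u:\ H_u\leq-a)\leq e^{-a}\quad(a\in\R).
\end{equation}
The limit $Z\in[0,\infty)$ exists by \cite[Theorem 5.1]{BK}. If $\E[X(\log_+X)^2+\widetilde X\log_+\widetilde X]<\infty$, then $Z>0$ almost surely on $\sS$ \cite[Proposition A.3]{A}. Otherwise $Z=0$ almost surely \cite[Theorem 1.1]{Ch}. By Lemma \ref{lem:Delta}, this condition is equivalent to (B3).

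For $a,y\geq0$ and $k\geq1$ we have (see \cite{Ko} and \cite[Section 2]{AS})
\begin{align}
\q(\underline S_k\geq-a)&\ll(1+a)k^{-1/2},\label{eq:surv}\\
\q(\underline S_k\geq-a,\ a+S_k\in[y,y+1])&\ll(1+a)(1+y)k^{-3/2}.\label{eq:ballot}
\end{align}
We also need
\begin{equation}\label{eq:green}
\sum_{k\geq0}\q(\underline S_k\geq-a,\ a+S_k\in[y,y+1])\ll1+\min\{a,y\}.
\end{equation}
To see this, split the path at its first minimum, where $a+S$ lies in $[0,\min\{a,y+1\}]$. The two parts contribute the descending and ascending ladder renewal measures, and each gives bounded mass to unit intervals.

Finally, let $U(a):=-\q[S_\varsigma]$, where $\varsigma$ is the first time at which $S<-a$. It is classical \cite[Chapters XII and XVIII]{Fe} that
\begin{equation}\label{eq:U}
a\leq U(a)\asymp1+a,\qquad U(a)\sim a\ \text{ as }a\to\infty,\qquad U(a)=\q[U(a+S_k);\,\underline S_k\geq-a].
\end{equation}
All these facts hold equally for $\check S$ and its function $\check U$.

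\begin{lemma}\label{lem:Gamma}
Assume (B3). For $M>0$ and $a\geq0$, let
$$\Gamma_M(a):=\sum_{k\geq1}\q\Big[(1+a+S_k)\min\big\{1,Me^{\Delta_k-(a+S_{k-1})/2}\big\};\ \underline S_k\geq-a\Big].$$
Then $\Gamma_M(a)<\infty$, and $\Gamma_M(a)=o(a)$ as $a\to\infty$. The same is true of $\check\Gamma_M$.
\end{lemma}
\begin{proof}
Let $\psi(y):=\q[(2+y+\Delta)\min\{1,Me^{\Delta-y/2}\}]$. Then $\sum_{y\in\Z_{\geq0}}\psi(y)\ll_M\q[(1+\Delta)^2]<\infty$. Integrating over block $k$ and using \eqref{eq:green} gives $\Gamma_M(a)\ll\sum_y(1+\min\{a,y\})\psi(y)$. Now apply dominated convergence.
\end{proof}

\subsection{Multi-dimensional ballot estimates}

In what follows, $r=1$, except that any $r\in(0,1]$ is allowed when $\nu$ has a bounded density. We put $s:=d\log(1/r)$. A \emph{kernel} is a continuous function $\chi\geq0$ on $\G$ that is supported in $B(0,1)$ and has $\int\chi\dd\mu=1$. When $\nu$ has a bounded density, the normalized indicator of $B(0,r)$ also counts as a kernel, and estimates for these kernels are uniform in $r$.

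Stone's local limit theorem \cite{St1,St2} states that for every continuous kernel,
\begin{equation}\label{eq:stone}
\sup_{p=(k,\bz)\in\G}\Big|k^{d/2}\,\q[\chi(\bp_k-p)]-\phi\Big(\frac{\bz-kc_1\be}{\sqrt k}\Big)\Big|\to0\qquad(k\to\infty).
\end{equation}
For the indicator kernels, \eqref{eq:stone} follows from the uniform local limit theorem for densities \cite[Theorem 19.1]{BR}. In both cases,
\begin{equation}\label{eq:conc}
\q(\bp_k\in B(p,r))\ll e^{-s}k^{-d/2}\qquad(k\geq1,\ p\in\G).
\end{equation}

Suppose that $F\geq0$ depends on the first $m_1$ blocks, that $F'\geq0$ depends on the last $m_2$ blocks and the tree at $v_m$, and that $m-m_1-m_2\geq n/20$. Applying \eqref{eq:conc} to the steps in between gives
\begin{equation}\label{eq:dec}
\q[FF';\ \bp_m\in B(p,r)]\ll e^{-s}n^{-d/2}\,\q[F]\,\q[F'].
\end{equation}
A maximal $1$-separated subset $\{p_i\}$ of a set $T\subseteq\G$ satisfies
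\begin{equation}\label{eq:cover}
T\subseteq\bigcup_iB(p_i,1),\qquad n^{-\alpha}\sum_ie^{H(p_i)}\ll\|T\|_n.
\end{equation}
In particular, $\|T^{+K}\|_n\ll_K\|T\|_n$. If \eqref{eq:dec} applies to $F_m,F'_m$ for each time $m$ that occurs in $T$, then
\begin{equation}\label{eq:dec2}
\sum_m\q[e^{S_m}F_mF'_m;\ \bp_m\in T]\ll n\,\|T\|_n\,\sup_m\q[F_m]\,\q[F'_m].
\end{equation}

The following notions depend on $n$. A \emph{clan} is the set of all descendants of a particle of $V_{n/2}$. A particle $u$ is \emph{$(a,h)$-confined} if
$$H_{u_k}\geq-a\quad(0\leq k\leq3n/4)\qquad\text{and}\qquad H_{u_k}\geq H_u-h\quad(n/4\leq k\leq|u|).$$
Let $\sA_m(a,h)$ be the event that $v_m$ is $(a,h)$-confined. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}[conditional local CLT]\label{lem:llt}
Fix $a\geq0$ and let $\chi$ be a kernel. Uniformly over $p=(m,\bz)\in\G$ and $h\geq0$ with $m=n+o(n)$ and $|H(p)|+h=o(\sqrt n)$,
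$$n^\alpha\,\q[\chi(\bp_m-p);\ \sA_m(a,h)]=\frac2{\sigma^2}U(a)\check U(h)\Big(\phi\Big(\frac{\bz-mc_1\be}{\sqrt n}\Big)+o(1)\Big).$$
\end{lemma}

\subsection{The cluster measure}\label{sec:cluster}

By \eqref{eq:U} and Kolmogorov's extension theorem, there is a finite measure $\q^\uparrow$ with the following property. On the $\sigma$-field generated by the tree at the endpoint and the last $K$ blocks, its density with respect to $\q$ is
$$\frac2{\sigma^2}\,\check U(\check S_K)\,\one_{\{\min_{k\leq K}\check S_k\geq0\}}.$$
Let $\cD$ be the increasing limit of $\cD_K$. For a configuration $D$ containing the origin, put
$$\omega(D):=\frac{\one_{\{H\geq0\text{ on }D\}}}{\#\{p\in D:H(p)=0\}},$$
with $1/\infty=0$. We define
$$\D[F(\cD)]:=\q^\uparrow[\omega(\cD)F(\cD)].$$
We will use the finite configurations $\cD^{[K]}:=\{p\in\cD_K:|p|\leq K\}$, which increase to $\cD$. Let $\cC_n^K$ and $\Cp^K$ be defined like $\cC_n$ and $\Cp$, with $\Phi_f(p+\cD^{[K]})$ in place of $\Phi_f(p+\cD)$.

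\section{Proof of the lower bound of FPT}\label{sec:LB}

This section does not use (B3). A particle $u$ is \emph{$a$-safe} if all its ancestors have height at least $-a$. Its \emph{depth} is $H_u-\min_{n/4\leq k\leq|u|}H_{u_k}$. An $a$-safe particle of depth at most $L$ is $(a,L)$-confined.

\begin{lemma}[depth of a path that hits a ball]\label{lem:depth}
Let $p\in\G$ have time $m\in[0.9n,1.1n]$ and height $b$, and let $a,L\geq0$.
\begin{itemize}
\item[(i)] The expected number of $(a,L)$-confined particles in $B(p,r)$ is $\ll(1+a)(1+L)e^{b-s}n^{-\alpha}$.
\item[(ii)] Let $L\geq s$, $a+b\leq(\log n)^3$ and $\delta_0:=1/(16d+16)$. The expected number of clans that contain an $a$-safe particle of depth greater than $L$ in $B(p,r)$ is
$$\ll(1+a)e^{b-s}n^{-\alpha}\big((1+L)e^{-\delta_0(L-s)}+n^{-1/4}\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:m21} and \eqref{eq:dec}. Keep the first constraint on the first $n/8$ steps and the second on the last $n/8$ steps, and bound each by \eqref{eq:surv}.

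For (ii), let $u$ be such a particle. Let $w=u_j$ attain the minimum in the definition of its depth, and let $i$ be the integer part of the depth. Then $\lfloor L\rfloor\leq i\ll(\log n)^3$ and $H_w=b-i+O(1)$. Put $\varrho_i:=e^{(i-s)/(2d+2)}$, so that $\varrho_i\gg1$. We distinguish three cases.

\emph{Case (a): $j<n/2$.} We count the particles $u$. By \eqref{eq:ballot}, the first $j$ steps of the spine behave as required with probability $\ll(1+a)(\log n)^3n^{-3/2}$. The remaining $m-j\geq0.4n$ steps stay above their starting height and end less than $i+1$ above it, in a prescribed ball of radius $r$. As in (i), this has probability $\ll(1+i)e^{-s}n^{-\alpha}$. Summing over $j$ and $i$ and using \eqref{eq:m21}, we get a contribution
$$\ll(1+a)e^{b-s}n^{-\alpha}(\log n)^9n^{-1/2}.$$

In the other two cases $j\geq n/2$. Then $w$ belongs to the clan of $u$, is $a$-safe, and has depth zero. By \eqref{eq:dec} and \eqref{eq:surv}, for $r'\in\{r,1\}$ and any $p'$,
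\begin{equation}\label{eq:low}
\q\big(v_j\text{ is $a$-safe with depth zero},\ \bp_j\in B(p',r')\big)\ll(1+a)(r')^dn^{-\alpha}.
\end{equation}

\emph{Case (b): $j\geq n/2$ and $|p_u-p_w|\leq\varrho_i$.} We count the particles $w$. Their possible positions are covered by $\ll\varrho_i^{d+1}=e^{(i-s)/2}$ unit balls of height $b-i+O(1)$. By \eqref{eq:m21} and \eqref{eq:low}, the contribution of a given $i$ is
$$\ll e^{(i-s)/2}(1+a)e^{b-i}n^{-\alpha}=(1+a)e^{b-s}n^{-\alpha}e^{-(i-s)/2}.$$

\emph{Case (c): $j\geq n/2$ and $|p_u-p_w|>\varrho_i$.} We count the pairs $(w,u)$. Condition on the last $k=m-j$ steps of the spine and apply \eqref{eq:low} with $r'=r$. The contribution of a given $i$ is
$$\ll(1+a)e^{b-s}n^{-\alpha}\sum_{k\geq1}\q\big(\underline S_k\geq0,\ S_k\in[i,i+1),\ |\bp_k|>\varrho_i\big).$$
For $k>\varrho_i^{1/4}$ we use \eqref{eq:ballot}. For $k\leq\varrho_i^{1/4}$ we use Markov's inequality and $\q[|\bp_k|]\ll k$. The last sum is then
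$$\ll(1+i)\varrho_i^{-1/8}+\varrho_i^{-1/2}\ll(1+i)e^{-\delta_0(i-s)}.$$

Summing cases (b) and (c) over $i\geq\lfloor L\rfloor$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:apriori}
Fix $M>0$. For all large $n$, all $a\in\R$, and all Borel $T\subseteq\G$ with times at least $n/3$ and $\|T\|_n\leq Me^{-a}$,
$$\p(\exists u:\ p_u\in T)\ll_M(1+a_+)e^{-a}.$$
\end{proposition}
\begin{proof}
We may assume $a\geq0$. By \eqref{eq:min}, all particles are $a$-safe outside an event of probability $e^{-a}$. Cover $T$ as in \eqref{eq:cover}. Each center satisfies $a+H(p_i)\leq\alpha\log n+O_M(1)$. Apply both parts of Lemma \ref{lem:depth} to each ball, with $r=1$, $L=0$, and $n$ replaced by the time of $p_i$. Then sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $y$ and let $n:=\lceil t_x+y\rceil$. The set $\Z_{\leq n}\times(\bx+A)$ has $\|\cdot\|_n\asymp_Ae^{\gamma y}$. Its part below height $-\log n$ is hit with probability at most $1/n$. The remaining part $T_n$ has times $n-O(\log n)$.

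Since $\|T_n-q\|_n=e^{-H(q)}\|T_n\|_n$, the branching property and Proposition \ref{prop:apriori} give, for each fixed $k$,
$$\limsup_{x\to\infty}\p(T_n\text{ is hit}\mid\cF_k)\ll_{A,y}\sum_{u\in V_k}(1+(H_u)_+)e^{-H_u}.$$
The sum tends to $Z$ as $k\to\infty$, and $Z=0$ when (B3) fails. By the reverse Fatou lemma, $\p(\tau_x\leq t_x+y)\to0$.
\end{proof}

\section{Proof of the limit law of FPT}\label{sec:limit}

From now on we assume (B3).

\subsection{Excluding hits by side branches}

\begin{lemma}[early side branches]\label{lem:early}
Let $a\geq0$, $M>0$ and $T\subseteq\G$. Suppose that for every $q\in\G$ with time in $[1,n/2]$, a BRW started from $q$ hits $T$ with probability at most $M(1+(a+H(q))_+)e^{-a-H(q)}$. Then
$$\q\big(\underline S_{3n/4}\geq-a,\ \text{a side branch of one of the first $n/2$ blocks hits }T\big)\ll n^{-1/2}\,\Gamma_{2M}(a).$$
\end{lemma}
\begin{proof}
Let $k\leq n/2$ and $y:=a+S_{k-1}\geq0$. Given the spine and the children of $v_{k-1}$, the side branches of block $k$ hit $T$ with probability at most
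$$M(1+y)e^{-y}e^{\Delta_k}\leq2Me^{\Delta_k-y/2}.$$
By \eqref{eq:surv}, staying above $-a$ from time $k$ to time $3n/4$ has conditional probability $\ll(1+a+S_k)n^{-1/2}$. Sum over $k$.
\end{proof}

Call a particle $u$ \emph{$K$-good} if the following holds. Whenever $w$ belongs to the clan of $u$ or is an ancestor of $u$ of generation at least $n/4$, and $H_w\leq H_u$, the particle $w$ descends from $u_{|u|-K}$ and $|p_w-p_u|\leq K$.

\begin{lemma}[late side branches]\label{lem:late}
For each $L\geq0$ there is a function $\ee_L(K)$, tending to zero as $K\to\infty$, such that for fixed $K$, all large $n$, and $m\in[0.9n,1.1n]$,
$$\q\Big(\min_{k\leq m-n/4}\check S_k\geq-L,\ v_m\text{ is not $K$-good}\Big)\leq\ee_L(K)\,n^{-1/2}.$$
\end{lemma}
\begin{proof}
Put $m':=m-n/4$ and fix $K_1\leq K$. If $v_m$ is not $K$-good, then one of three events occurs. We bound each of them jointly with the barrier event.

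(a) $\check S_k\leq0$ for some $k\in[m-n/2,m']$. By \eqref{eq:ballot} and \eqref{eq:surv}, the probability is
$$\ll_L\sum_{k\leq m'}n^{-3/2}(m'-k+1)^{-1/2}\ll n^{-1}.$$

(b) For some $k\in(K_1,m-n/2]$, the configuration $\cD_k\setminus\cD_{k-1}$ has a point of height at most zero. This configuration consists of the root and the side branches of the $k$-th block from the end. Condition on the spine and on the children of that root. By \eqref{eq:min}, for any $y$,
\begin{equation}\label{eq:blockbound}
\q\big(\cD_k\setminus\cD_{k-1}\text{ meets }\{H\leq y\}\ \big|\ \cdot\,\big)\leq\min\big\{1,e^{y+\check\Delta_k-\check S_{k-1}}\big\}.
\end{equation}
Take $y=0$ and apply \eqref{eq:surv} to the remaining $m'-k\geq n/5$ steps. The probability of (b) is then $\ll n^{-1/2}$ times the tail $k>K_1$ of the convergent series $\check\Gamma_{e^L}(L)$.

(c) $\cD_{K_1}$ has a point $p$ with $H(p)\leq0$ and $|p|>K$. Call this event $E_K$. By \eqref{eq:surv}, its contribution is $\ll n^{-1/2}\q[1+L+|\check S_{K_1}|;E_K]$. By \eqref{eq:min}, $\cD_{K_1}$ has finitely many points of height at most zero, so this expectation tends to zero as $K\to\infty$.

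Choosing first $K_1$ and then $K$ large proves the lemma.
\end{proof}

\subsection{Counting the leaders}

Call $(f_n)$ \emph{localized} if it is admissible and if $m=n+o(n)$ and $H(m,\bz)=O(\log n)$ uniformly over $(m,\bz)\in T_n$. Given the BRW, mark each particle $u$ independently with probability $f_n(p_u)$. The probability that some particle is marked is $\Pi(f_n)$, where
$$\Pi(f):=1-\E\prod_u(1-f(p_u)).$$

The \emph{leaders} of a clan are its particles of minimal height. By \eqref{eq:min}, every clan has a finite, positive number of leaders. For $|w|\geq n/2$, let $D_w$ be the configuration of the clan of $w$, translated by $-p_w$. The weights $\omega(D_w)$ vanish except at leaders, and they sum to one over each clan. Fix $a\geq0$ and define
$$N_K:=\sum_{|w|\geq n/2}\omega(D_w)\,\one_{\{w\text{ is $(a,0)$-confined}\}}\,\one_{\{\text{some marked descendant $u$ of }w_{|w|-K}\text{ has }|p_u-p_w|\leq K\}}.$$
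Only particles $w$ with $p_w\in T_n^{+(K+1)}$ contribute, and each clan contributes at most one. We will use the following observation:
\begin{equation}\label{eq:obs}
\text{a clan with a marked, $K$-good, $(a,L)$-confined particle contributes exactly one to }N_{2K}.
\end{equation}
Indeed, let $u$ be such a particle and $w$ a leader of its clan. Then $H_w\leq H_u$, so $w$ descends from $u_{|u|-K}$ and $|p_w-p_u|\leq K$. It follows that $u$ descends from $w_{|w|-2K}$, and that $u$ and $w$ have the same ancestors up to time $3n/4$. The ancestors of $w$ inside the clan have height at least $H_w$. Those in generations $[n/4,n/2)$ have height greater than $H_u$, because $u$ is $K$-good. So $w$ is $(a,0)$-confined, and \eqref{eq:obs} follows.

\begin{lemma}\label{lem:count}
If $(f_n)$ is localized and $a,K$ are fixed, then $\E[N_K]=U(a)\,\cC_n^K(f_n)+o(1)$.
\end{lemma}
\begin{proof}
Let $g_n(p):=e^{H(p)}\Phi_{f_n}(p+\cD^{[K]})$. This is a random function supported in $T_n^{+(K+1)}$. By \eqref{eq:m21},
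$$\E[N_K]=\sum_m\q\big[g_n(\bp_m)\,\omega(\cD_{m-n/2});\ \sA_m(a,0)\big].$$
Fix $K'\geq K$. If $v_m$ is $K'$-good, then $\omega(\cD_{m-n/2})=\omega(\cD_{K'})$. By \eqref{eq:dec2}, \eqref{eq:surv} and Lemma \ref{lem:late}, this replacement causes an error $O(\ee_0(K'))$, with a constant independent of $K'$.

Now condition on the last $K'$ blocks and the tree at the endpoint. This fixes $g_n$ and $\omega(\cD_{K'})$. Moreover,
$$\sA_m(a,0)=\Big\{\min_{k\leq K'}\check S_k\geq0\Big\}\cap\sA_{m-K'}(a,\check S_{K'}),\qquad \bp_m=\bp_{m-K'}-\check\bp_{K'}.$$
Since $\cD^{[K]}$ is finite, (T1) and (T2) imply that $n^{-\alpha}\int g_n\dd\mu$ is bounded and that
$$\lim_{\delta\downarrow0}\limsup_nn^{-\alpha}\int\osc_\delta g_n\dd\mu=0.$$
For a kernel $\chi$ supported in $B(0,\delta)$,
$$\Big|g_n(\bp_m)-\int g_n(p)\chi(\bp_m-p)\,\mu(\mathrm dp)\Big|\leq\int\osc_\delta g_n(p)\,\chi(\bp_m-p)\,\mu(\mathrm dp).$$
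Apply Lemma \ref{lem:llt} to the first $m-K'$ steps in both integrals. Let $n\to\infty$ and then $\delta\to0$. The conditional value of $\sum_mg_n(\bp_m)\one_{\sA_m(a,0)}$ is found to be
$$U(a)\,\frac2{\sigma^2}\check U(\check S_{K'})\one_{\{\min_{k\leq K'}\check S_k\geq0\}}\int\pi_n(p)\,\Phi_{f_n}(p+\cD^{[K]})\,\mu(\mathrm dp)+o(1).$$
By \eqref{eq:dec2} and \eqref{eq:surv}, this conditional value is $O(1+|\check S_{K'}|)$ uniformly in $n$. Dominated convergence therefore gives
$$\E[N_K]=U(a)\int\pi_n(p)\,\q^\uparrow\big[\omega(\cD_{K'})\Phi_{f_n}(p+\cD^{[K]})\big]\,\mu(\mathrm dp)+O(\ee_0(K'))+o(1).$$
Finally, $\omega(\cD_{K'})\downarrow\omega(\cD)$ as $K'\to\infty$, and the integral of $\pi_n$ over $T_n^{+(K+1)}$ is bounded.
\end{proof}

\begin{lemma}[properties of the cluster measure]\label{lem:cap}
The measure $\D$ is nonzero and is carried by locally finite configurations. There is a function $\ee(K)\to0$ such that for every Borel $f:\G\to[0,1]$, with $T:=\{f>0\}$,
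\begin{equation}\label{eq:capprop}
\cC_n(f)\ll n^{-\alpha}\Cp(f)\ll\|T\|_n,\qquad 0\leq\cC_n(f)-\cC_n^K(f)\leq\ee(K)\|T\|_n.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:blockbound}, for every $y$,
$$\sum_{k\geq1}\q^\uparrow\big(\cD_k\setminus\cD_{k-1}\text{ meets }\{H\leq y\}\big)\ll\check\Gamma_{e^y}(0)<\infty.$$
Each $\cD_k$ is locally finite, so $\cD$ is locally finite by the Borel--Cantelli lemma.

Fix a continuous $f^\circ:\G\to[0,1]$ that has compact support in the time-zero slice and equals one on $B(0,1)$. Choose $q_n=(n,\bz_n)\in\G$ with $H(q_n)=\alpha\log n+O(1)$ and $\bz_n=nc_1\be+O(\log n)$. Then $\pi_n(q_n)\asymp1$, and $f_n:=f^\circ(\cdot-q_n)$ is localized. With $a=0$, Lemma \ref{lem:count} gives
\begin{equation}\label{eq:test}
\E[N_K]=U(0)\,\pi_n(q_n)\Cp^K(f^\circ)+o(1).
\end{equation}

\emph{Finiteness.} Fix $K$ and let $n$ be large. A leader that contributes to $N_K$ has positive height and is $(0,0)$-confined. Hence every particle of its clan is $0$-safe, including a marked one. By Lemma \ref{lem:depth} with $L=0$, $\limsup_n\E[N_K]$ is bounded uniformly in $K$. By \eqref{eq:test} and monotone convergence, $\Cp(B(0,1))\leq\Cp(f^\circ)<\infty$.

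The functional $\Cp$ is subadditive, and $\Cp(q+T)=e^{H(q)}\Cp(T)$. So the first part of \eqref{eq:capprop} follows from \eqref{eq:cover}. The same covering gives the second part, with $\ee(K)$ a constant multiple of
$$\int e^{H(p)}\,\D\big(p+(\cD\setminus\cD^{[K]})\text{ meets }B(0,1)\big)\,\mu(\mathrm dp).$$
This tends to zero by local finiteness and dominated convergence.

\emph{Positivity.} By \eqref{eq:m21} and Lemma \ref{lem:llt}, the expected number of marked $(0,0)$-confined particles is at least some $c>0$ for large $n$. They all lie in $V_n$. Discard those that are not $K$-good, and those $u$ for which $u_{n-K}$ has more than $J$ descendants in $V_n$. By \eqref{eq:dec2}, \eqref{eq:surv} and Lemma \ref{lem:late}, the expected number discarded is
$$\ll\ee_0(K)+\q\big[1+|\check S_K|;\ \cD_K\text{ has more than $J$ points at time zero}\big].$$
For suitable $K$ and $J$, at most $c/2$ is lost.

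Two $K$-good particles of $V_n$ in the same clan have the same ancestor in generation $n-K$, namely that of any leader. So each clan keeps at most $J$ particles. By \eqref{eq:obs}, $\E[N_{2K}]\geq c/(2J)$, and \eqref{eq:test} shows that $\D\neq0$.
\end{proof}

\subsection{Hitting probabilities from a high starting point}

Starting the BRW from a point of height $a$ amounts to multiplying the weight of the target by $e^{-a}$.

\begin{proposition}\label{prop:one}
For each $M>0$ there is a function $\kappa_M(a)$, tending to zero as $a\to\infty$, with the following property. If $a\geq1$ and $(f_n)$ is localized with $\|T_n\|_n\leq Me^{-a}$, then
$$\limsup_{n\to\infty}\big|\Pi(f_n)-a\,\cC_n(f_n)\big|\leq\kappa_M(a)\,ae^{-a}.$$
\end{proposition}
\begin{proof}
Fix $K$ and $L$. Suppose that some particle is marked. By \eqref{eq:obs}, at least one of the following holds:
\begin{itemize}
\item some particle is not $a$-safe;
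\item $T_n$ contains an $a$-safe particle of depth greater than $L$;
\item $T_n$ contains an $(a,L)$-confined particle that is not $K$-good;
\item $N_{2K}\geq1$.
\end{itemize}
We bound the first event by \eqref{eq:min} and the second by Lemma \ref{lem:depth}(ii) and \eqref{eq:cover}. For the third we use \eqref{eq:dec2}, with \eqref{eq:surv} on the first $n/8$ steps and Lemma \ref{lem:late} on the steps after $n/4$. This yields
$$\Pi(f_n)\leq\E[N_{2K}]+e^{-a}+CM(1+a)e^{-a}\big((1+L)e^{-\delta_0L}+\ee_L(K)\big)+o(1).$$

For the reverse inequality, remove from $N_{2K}$ each term $w$ for which a particle outside the clan of $w$ lies in $T_n$. What remains comes from at most one clan, so it is bounded by the indicator that some particle is marked.

For a removed term, a side branch attached before time $n/2$ hits $T_n$. By Proposition \ref{prop:apriori}, Lemma \ref{lem:early} applies to $T_n$ with a constant $M'$ that depends only on $M$. Apply \eqref{eq:dec2} to $T_n^{+(2K+1)}$, with Lemma \ref{lem:early} on the first $3n/4$ steps and \eqref{eq:surv} on the last $n/20$ steps. We obtain
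$$\Pi(f_n)\geq\E[N_{2K}]-C_KMe^{-a}\,\Gamma_{2M'}(a).$$

By Lemmas \ref{lem:count} and \ref{lem:cap},
$$\big|\E[N_{2K}]-a\,\cC_n(f_n)\big|\leq Me^{-a}\big(U(a)\ee(2K)+C|U(a)-a|\big)+o(1).$$
Apart from the $o(1)$ terms, none of these bounds depends on the sequence $(f_n)$. Divide them by $ae^{-a}$, and let $a\to\infty$, then $K\to\infty$, then $L\to\infty$. Lemma \ref{lem:Gamma} and \eqref{eq:U} finish the proof.
\end{proof}

\subsection{Combining the estimates}

\begin{lemma}\label{lem:LS}
Let $f_n:\G\to[0,1]$ be supported on times that tend to infinity, and let $\theta_n\geq0$ be bounded. Suppose that there is $\kappa(a)\to0$ such that for every $q\in\G$ with nonnegative time and $a:=H(q)\geq1$,
\begin{equation}\label{eq:LS}
\limsup_{n\to\infty}\big|\Pi(f_n(q+\cdot))-\theta_nae^{-a}\big|\leq\kappa(a)\,ae^{-a}.
\end{equation}
Then \eqref{eq:general} holds with $\theta_n$ in place of $\cC_n(f_n)$.
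\end{lemma}
\begin{proof}
Fix $k$, and let $\Pi_u:=\Pi(f_n(p_u+\cdot))$ for $u\in V_k$. For large $n$, the conditional expectation of the product in \eqref{eq:general} given $\cF_k$ is $\prod_{u\in V_k}(1-\Pi_u)$. This differs from $\exp(-\sum_u\Pi_u)$ by at most $\sum_u\Pi_u^2$. Since $V_k$ is finite, $\min_{V_k}H_u\to\infty$ and $Z_k\to Z$, \eqref{eq:LS} gives
$$\lim_{k\to\infty}\limsup_{n\to\infty}\Big|\prod_{u\in V_k}(1-\Pi_u)-e^{-\theta_nZ}\Big|=0\quad\text{a.s.}$$
Bounded convergence proves the claim for $E\in\bigcup_k\cF_k$. The general case follows by approximating $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The bounds \eqref{eq:capbounds} follow from Lemma \ref{lem:cap} and the fact that $0\in\cD$.

Next, multiply $f_n$ by $\min\{1,(H+\log n)_+\}$. This changes $f_n$ only on $\{H<1-\log n\}$, a set that is hit with probability at most $e/n$. Since $H\geq0$ on $\cD$, the value $\cC_n(f_n)$ changes by
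$$\ll\int_{\{H<1-\log n\}}\pi_n\dd\mu\ll\frac1n.$$
The new sequence is localized, because (T1) forces $H\leq\alpha\log n+O(1)$ on $T_n$. So we may assume that $(f_n)$ is localized, with $\|T_n\|_n\leq M$.

For fixed $q$, the sequence $f_n(q+\cdot)$ is localized and $\|T_n-q\|_n\leq Me^{-H(q)}$. Moreover,
$$\cC_n(f_n(q+\cdot))=e^{-H(q)}\cC_n(f_n)+o(1).$$
This holds for $\cC_n^K$ because $\phi$ is Lipschitz, and it extends to $\cC_n$ by \eqref{eq:capprop}. Proposition \ref{prop:one} now gives \eqref{eq:LS} with $\theta_n=\cC_n(f_n)$, and Lemma \ref{lem:LS} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and Corollary \ref{cor}]
Let $f$ be fixed with $\|\{f>0\}\|_1<\infty$. Let $q_n\in\G$ have time $n$, with $n^{-\alpha}e^{H(q_n)}$ bounded. Since $\Cp(f)<\infty$, dominated convergence gives
\begin{equation}\label{eq:fixed}
\cC_n(f(\cdot-q_n))=\pi_n(q_n)\Cp(f)+o(1).
\end{equation}

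For Theorem \ref{thm:main}(i), both terms in \eqref{eq:law} are monotone in $n$. The second one goes from $1$ to $0$ as $n-t_x$ goes from $-\infty$ to $\infty$. So it suffices to consider sequences along which $x\to\infty$, $n$ is strictly increasing, and $n-t_x$ is bounded. For the unused values of $n$ we set $f_n=0$.

Take $f=\Z_{\leq0}\times A$ and $q_n=(n,\bx)$. Then
$$\pi_n(q_n)=(1+o(1))\,c_1^\alpha\phi(\mathbf 0)e^{\gamma(n-t_x)}.$$
The sequence $f(\cdot-q_n)$ is admissible. Indeed, (T1) holds because $\gamma>0$, and (T2) holds because $A$ has null boundary in $G$. For (T3), the points above height $-\log n$ have times $n-O(\log n)$. The product in \eqref{eq:general} is the indicator of $\{\tau_x>n\}$. So \eqref{eq:general} with $E=\sS$, together with \eqref{eq:fixed}, proves \eqref{eq:law} with the constant \eqref{eq:CA}. That constant is finite and positive by Lemma \ref{lem:cap}.

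For Corollary \ref{cor}(i), take $f=1-e^{-g}$ with $g\geq0$ continuous and compactly supported. The Laplace functional converges to $\E[e^{-\theta Z\Cp(f)}]$, which is that of the stated process. For part (ii), take
$$q_n=\Big(n,\Big(c_1n-\frac{\alpha\log n}{\be\cdot\bc}\Big)\be\Big),\qquad f=\{0\}\times\{\bz:z_1>y,\ |(z_2,\dots,z_d)|\leq1\}.$$
Then $\pi_n(q_n)\to\phi(\mathbf 0)$, and $\Cp(f)$ is a positive multiple of $e^{-(\be\cdot\bc)y}$.
\end{proof}

\section{Targets with varying shapes}\label{sec:shapes}

We prove Theorem \ref{thm:shapes}. As above, it suffices to work along sequences for which $n$ stays within a bounded distance of the centering.

\subsection{Multiple target locations}

Let $t$ be the centering in part (i), and $T_n:=\Z_{\leq n}\times A_x$. There are at most polynomially many balls, so $n=x/c_1+O(\sqrt x)$. Summing over the balls and over times gives $\|T_n\|_n\asymp e^{\gamma(n-t)}$. It also gives (T2), since the $\delta$-neighborhood of each sphere has volume $O(\delta)$. Condition (T3) holds as before.

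On the time-$n$ slice of $T_n$, the argument of $\phi$ in $\pi_n$ is bounded in terms of $L$. Hence \eqref{eq:capbounds} gives $\cC_n(T_n)\asymp_Le^{\gamma(n-t)}$ for large $x$, with constants that do not depend on the bound on $|n-t|$. Since $0<Z<\infty$ on $\sS$, Theorem \ref{thm:general} gives tightness. \qed

\subsection{Expanding balls}

By symmetry, $\Lambda$ is radial. So $\bc=c_2\be$ with $\gamma=c_1c_2$, and
$$\Sigma=\nabla^2\Lambda(\bc)=\operatorname{diag}(\Sigma_{11},c_1/c_2,\dots,c_1/c_2).$$
The group $G$ is rotation invariant and nontrivial, so $G=\R^d$. Put $\ell:=x-R$.

The first coordinates form a one-dimensional non-lattice BRW with the same heights and the same $Z$. By construction, its cluster measure is the projection of $\D$. The proof of Theorem \ref{thm:main}(i) applies to it with $A=[0,\infty)$. Hence the FPT to the half-space $\{z_1\geq\ell\}$ obeys the limit law with centering $\ell/c_1+\frac3{2\gamma}\log\ell$ and constant
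$$C_{\mathrm E}:=c_1^{3/2}(2\pi\Sigma_{11})^{-1/2}\,I,$$
where
$$I:=\sum_{m\in\Z}\int_\R e^{\gamma m-c_2y}\,\D\big(\exists(j,\bz)\in\cD:\ m+j\leq0,\ y+z_1\geq0\big)\dd y\in(0,\infty).$$
Let $I_K$ be the same expression with $\cD^{[K]}$ in place of $\cD$, so that $I_K\uparrow I$. Passing to a subsequence, we may assume that $R/\ell\to\varrho\in[0,\infty]$.

\emph{The case $\varrho<\infty$.} Let $T_n$ be the product of $\Z_{\leq n}$ and the ball. In the coordinates $(\ell+y,\sqrt R\,\bw)$ with $\bw\in\R^{d-1}$, the ball is $\{|\bw|^2\leq2y-y^2/R\}$. The integral of $e^{-c_2z_1}$ over its unit neighborhood is $\ll R^{(d-1)/2}e^{-c_2\ell}$. Over the $\delta$-neighborhood of its boundary, the integral is $\ll\delta R^{(d-1)/2}e^{-c_2\ell}$. Also $n\sim\ell/c_1$, and
$$\beta_n:=n^{-\alpha}e^{\gamma n-c_2\ell}R^{(d-1)/2}=(1+o(1))\,c_1^\alpha(1+\varrho)^{(d-1)/2}e^{\gamma(n-t^{\mathrm E})}$$
is bounded. So $(T_n)$ is admissible.

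Let $p=(n+m,\ell+y,\sqrt R\,\bw)$. Outside a null set, the indicator that $p+\cD^{[K]}$ meets $T_n$ converges to the indicator that some $(j,\bz)\in\cD^{[K]}$ has $m+j\leq0$ and $y+z_1\geq|\bw|^2/2$. The Gaussian factor in $\pi_n(p)$ converges to $\phi(\mathbf 0)e^{-c_2\varrho|\bw|^2/2}$. The integrand vanishes unless $m\leq K$, $y\geq-K$ and $|\bw|^2\ll_Ky+K+1$, so dominated convergence applies. After shifting $y$ by $|\bw|^2/2$, we get
\begin{align*}
\cC_n^K(T_n)&=\beta_n\,\phi(\mathbf 0)\,I_K\int_{\R^{d-1}}e^{-c_2(1+\varrho)|\bw|^2/2}\dd\bw+o(1)\\
&=c_1^{3/2}(2\pi\Sigma_{11})^{-1/2}\,I_K\,e^{\gamma(n-t^{\mathrm E})}+o(1).
\end{align*}
Here we used $\phi(\mathbf 0)=(2\pi\Sigma_{11})^{-1/2}(c_2/(2\pi c_1))^{(d-1)/2}$. By \eqref{eq:capprop}, $\cC_n(T_n)=C_{\mathrm E}e^{\gamma(n-t^{\mathrm E})}+o(1)$, and Theorem \ref{thm:general} gives the claim.

\emph{The case $\varrho=\infty$.} Fix $M$. For large $x$, the ball lies in $\{z_1\geq\ell\}$ and contains the ball with center $(1+M)\ell\be$ and radius $M\ell$. The FPTs to these two sets obey the limit law with the same constant $C_{\mathrm E}$. Their centerings are $t^{\mathrm E}+o(1)$ and $t^{\mathrm E}+\frac{d-1}{2\gamma}\log(1+1/M)+o(1)$. Letting $M\to\infty$ finishes the proof. \qed

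\subsection{Shrinking balls}

Here (T2) fails, and we verify \eqref{eq:LS} directly. The reason for the extra factor $\log(1/r)$ is that a path may now have any depth up to about $s=d\log(1/r)$, and the first moment is proportional to the allowed depth.

Let $b:=H(n,\bx)$ and $B_j:=B((n-j,\bx),r)$. Then $b=s-\log s+\alpha\log n+O(1)$ and $n=x/c_1+o(\sqrt x)$. The numbers
$$\theta_n:=\frac{2\phi(\mathbf 0)\,\mathsf v_d}{\sigma^2(1-e^{-\gamma})}\,s\,e^{b-s}n^{-\alpha}=(1+o(1))\,C_{\mathrm S}e^{\gamma(n-t^{\mathrm S})}$$
are bounded above and below. By \eqref{eq:min}, we may drop the balls that lie below height $-\log n$. The target becomes $T_n=\bigcup_{0\leq j\leq j_n}B_j$, where $j_n\to\infty$ and $j_n=o(\sqrt n)$.

\emph{Step 1: a uniform bound.} Let $q$ have time in $[0,0.6n]$ and height $a\geq0$, and fix $\epsilon\in(0,1]$. The center of $B_j-q$ has height $b-\gamma j-a$. If $s>(\log n)^2$, then every $a$-safe particle in $T_n-q$ has depth at most $b+O(1)\leq(1+\epsilon)s$. Otherwise Lemma \ref{lem:depth}(ii) applies to each ball, with $n$ replaced by the time of that ball. In either case,
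\begin{equation}\label{eq:nodip}
\p\big(T_n-q\text{ contains an $a$-safe particle of depth}>(1+\epsilon)s\big)=o(1)\,(1+a)e^{-a},
\end{equation}
uniformly in $q$. When $q$ is fixed, the lemma applies with $n$ itself, so \eqref{eq:nodip} also holds with depth measured from time $n/4$. Combining \eqref{eq:nodip} for $\epsilon=1$ with Lemma \ref{lem:depth}(i) and \eqref{eq:min}, we get
\begin{equation}\label{eq:smallapriori}
\Pi(T_n-q)\ll(1+a)e^{-a}.
\end{equation}

\emph{Step 2: the upper bound.} From now on $q$ is fixed and $a=H(q)\geq1$. Let $L\asymp s$. By \eqref{eq:m21} and Lemma \ref{lem:llt} with the indicator kernel, uniformly in $j\leq j_n$,
\begin{equation}\label{eq:firstmoment}
\E\,\#\{u:\ p_u\in B_j-q,\ u\text{ is $(a,L)$-confined}\}=(1+o(1))\,\frac Ls\,(1-e^{-\gamma})e^{-\gamma j}\,U(a)e^{-a}\theta_n.
\end{equation}
Take $L=(1+\epsilon)s$, sum over $j$, and use \eqref{eq:min} and \eqref{eq:nodip}. Since $\epsilon$ is arbitrary,
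$$\Pi(T_n-q)\leq e^{-a}+U(a)e^{-a}\theta_n+o(1).$$

\emph{Step 3: the lower bound.} Fix $J$ and let $T_n^J:=\bigcup_{j\leq J}B_j-q$. Count the $(a,s)$-confined particles $u$ in $T_n^J$ such that no other particle of generation at most $|u|$ lies in $T_n^J$. There is at most one such $u$. We compare its expected count with \eqref{eq:firstmoment} for $L=s$.

First suppose that the other particle lies outside the clan of $u$. By \eqref{eq:smallapriori}, Lemma \ref{lem:early} applies to $T_n-q$ with a constant $M$ independent of $q$. Use it in \eqref{eq:dec}, with \eqref{eq:surv} on the last $n/20$ steps. The expected number of such $u$ is
$$\ll e^{b-a-s}n^{-d/2}\cdot n^{-1/2}\Gamma_{2M}(a)\cdot sn^{-1/2}\ll e^{-a}\Gamma_{2M}(a).$$

Next suppose that the other particle lies in the clan of $u$. In terms of the spine of length $m$, the configuration $\cD_{m-n/2}$ then has a point, besides that of $v_m$, in
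$$T':=\{-J,\dots,0\}\times\{|\bz|\leq2r\}.$$
Call this event $E'$. We claim that
\begin{equation}\label{eq:alone}
\q\Big(E',\ \min_{k\leq m-n/4}\check S_k\geq-s\Big)=o(s)\,n^{-1/2}.
\end{equation}
Put $K:=J+1$. For $k>K$, the root of the $k$-th block from the end and its children have times less than $-J$, so they are not in $T'$. By \eqref{eq:m21} and \eqref{eq:conc}, a child at $q'$ has on average $\ll e^{-H(q')-s}$ strict descendants in $T'$. So the block meets $T'$ with conditional probability at most $\min\{1,Ce^{\check\Delta_k-(s+\check S_{k-1})}\}$. By \eqref{eq:surv} and Lemma \ref{lem:Gamma}, these blocks contribute $\ll n^{-1/2}\check\Gamma_C(s)=o(s)n^{-1/2}$.

The configuration $\cD_K$ has finitely many points of nonpositive time. Almost surely, only the point of $v_m$ among them has spatial coordinate $\mathbf 0$. For the siblings of $v_m$ this holds by assumption. For the other points it holds because the last step of the spine has a density. Let $E'_K$ be the event that $\cD_K$ has a second point in $T'$. Then $\q(E'_K)\to0$ as $r\to0$, and $E'_K$ contributes
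$$\ll n^{-1/2}\q[1+s+|\check S_K|;E'_K]=o(s)n^{-1/2}.$$
This proves \eqref{eq:alone}. By \eqref{eq:dec}, the expected number of particles $u$ of the second kind is $o(1)$.

Letting $n\to\infty$ and then $J\to\infty$, we obtain
$$\Pi(T_n-q)\geq U(a)e^{-a}\theta_n-Ce^{-a}\Gamma_{2M}(a)-o(1).$$
Together with Step 2, Lemma \ref{lem:Gamma} and \eqref{eq:U}, this gives \eqref{eq:LS}. Lemma \ref{lem:LS} completes the proof. \qed

\appendix
\section{A conditional local CLT}\label{app}

We prove Lemma \ref{lem:llt}. For $d=1$, closely related statements appear in \cite{A} and \cite[Proposition 2.8]{Pa}. Local limit theorems in cones are proved in \cite{DW,PPS}. We give a direct argument, because we need two barriers, a general group $G$, and only second moments.

Let $\bY_k$ be the spatial part of $\bp_k$ minus $kc_1\be$, so that $S_k=-\bc\cdot\bY_k$. Fix $\epsilon\in(0,1/10)$, and put $j:=\lfloor\epsilon n\rfloor$ and $t:=1-2\epsilon$. Let $\phi_t$ be the centered Gaussian density with covariance $t\Sigma$, and let $\bar\bz:=(\bz-mc_1\be)/\sqrt n$. Terms written $o(1)$ may depend on $\epsilon$.

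\emph{Step 1: the two ends.} On the first and last $j$ steps, $\sA_m(a,h)$ imposes the independent events
$$E_1:=\{\underline S_j\geq-a\},\qquad E_2:=\Big\{\min_{k\leq j}\check S_k\geq-h\Big\}.$$
Define
$$y_1:=\frac{a+S_j}{\sqrt n},\qquad y_2:=\frac{h+\check S_j}{\sqrt n},\qquad\by_1:=\frac{\bY_j}{\sqrt n},\qquad\by_2:=\frac{\bY_m-\bY_{m-j}}{\sqrt n},$$
and $\rho_i:=|y_i|+|\by_i|$. We claim that
\begin{equation}\label{eq:ends}
\q(E_2)\ll\frac{1+h}{\sqrt{\epsilon n}},\qquad\q[y_2;E_2]=(1+o(1))\frac{\check U(h)}{\sqrt n},\qquad\q[\rho_2^2;E_2]\ll(\sqrt\epsilon+o(1))\frac{1+h}{\sqrt n},
\end{equation}
and similarly for $E_1$ with $a$ and $U$.

The first bound is \eqref{eq:surv}. For the second, use \eqref{eq:U}: for every $\delta>0$ we have $0\leq\check U(y)-y\leq\delta\check U(y)+C_\delta$, and therefore
$$0\leq\check U(h)-\sqrt n\,\q[y_2;E_2]\leq\delta\check U(h)+C_\delta\q(E_2).$$
For the third, let $\varsigma$ be the first time at which $\check S<-h$. Optional stopping and \eqref{eq:surv} give
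$$n\,\q[|\by_2|^2;E_2]\ll\q[\min\{j,\varsigma\}]\ll(1+h)\sqrt{\epsilon n}.$$
Since $y_2\ll|\by_2|+h/\sqrt n$ and $h=o(\sqrt n)$, the claim follows.

\emph{Step 2: the middle.} Condition on the two ends, and put $\bw:=\bar\bz-\by_1-\by_2$. We show that, uniformly on $E_1\cap E_2$, the conditional expectation of $n^{d/2}\chi(\bp_m-p)\one_{\sA_m(a,h)}$ equals
\begin{equation}\label{eq:middle}
\phi_t(\bw)\big(1-e^{-2y_1y_2/(\sigma^2t)}\big)+o(1).
\end{equation}
When $\chi(\bp_m-p)>0$, the middle piece runs from height $y_1\sqrt n+o(\sqrt n)$ to height $y_2\sqrt n+o(\sqrt n)$. Each of its steps is subject to at least one of the two barriers, and both barriers lie at height $o(\sqrt n)$. So its constraint is squeezed between two constant barriers at heights $\pm o(\sqrt n)$.

It suffices to check \eqref{eq:middle} along sequences for which $y_1,y_2$ converge in $[0,\infty]$ and $\bw$ converges or tends to infinity. If $|\bw|\to\infty$, both sides tend to zero by \eqref{eq:stone}. If $y_2\to0$, both sides tend to zero as well: apply \eqref{eq:surv} to the reversed last third of the middle piece, and \eqref{eq:conc} to the rest.

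In the remaining case, remove the barrier from the last $\delta n$ steps of the middle piece. By Kolmogorov's inequality for these steps reversed, and \eqref{eq:conc} for the others, the error is $O(\delta/y_2^2)$. Now apply \eqref{eq:stone} to the last $\delta n$ steps and Donsker's theorem to the others. The limit is
$$\E\big[\phi_\delta(\bw-\mathbf B_{t-\delta});\ y_1-\bc\cdot\mathbf B_{t'}>0\text{ for all }t'\leq t-\delta\big],$$
where $\mathbf B$ is a Brownian motion with covariance $\Sigma$. As $\delta\to0$, this tends to $\phi_t(\bw)$ times the probability that a Brownian bridge of variance $\sigma^2$ and length $t$, from $y_1$ to $y_2$, stays positive. By the reflection principle, this is \eqref{eq:middle}.

\emph{Step 3: conclusion.} The main term of \eqref{eq:middle} equals
$$\frac2{\sigma^2}y_1y_2\,\phi(\bar\bz)+O\big(y_1y_2(\epsilon+\rho_1+\rho_2)+\rho_1^2\rho_2^2\big).$$
Integrate over $E_1\cap E_2$, using \eqref{eq:ends} and the independence of the two ends. This gives
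$$n^{d/2}\,\q[\chi(\bp_m-p);\ \sA_m(a,h)]=\frac2{\sigma^2}\,\frac{U(a)\check U(h)}n\big(\phi(\bar\bz)+O(\sqrt\epsilon)+o(1)\big).$$
Since $\epsilon$ is arbitrary, the lemma follows. \qed

\end{document}
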